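# Sharp bounds on the maximal Lyapunov exponent of discrete-time recurrent neural networks under Hebbian learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siri, Berry, Cessac, Delord and Quoy bounded the maximal Lyapunov exponent $L_1$ of a learning recurrent network by the logarithm of the norm of its weight matrix $W$, plus a saturation term. We show that typical orbits of a strongly coupled network reach only a fixed fraction of this logarithm. Let $\kappa$ be the maximal slope of the sigmoid. For every network size, weight matrix and input pattern, and for Lebesgue-almost every initial state,

$$L_1\le\tfrac12\log\big(\kappa\rho(|W|)\big),\qquad L_1\le\tfrac23\log G+\tfrac43\log\log G\quad\text{when } G=\kappa\|W\|\ge e^2 .$$

Both coefficients, $1/2$ and $2/3$, are optimal, in particular for the hyperbolic tangent. The bounds hold at infinite time, without noise, mean-field limit or ergodic assumption. They apply at each epoch of any bounded Hebbian rule, and they also control the sensitivity of the network to the input pattern.

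## I. Introduction

Learning makes the dynamics of a recurrent network hard to analyze, because it correlates the weights with each other and with past activity. An estimate that is to hold throughout learning should therefore ask very little of the weight matrix. Daucé et al. (1998) observed that Hebbian learning reduces chaos in random networks. Siri et al. (2008) accounted for this with the inequality

$$L_1\le\log\|W\|+\Big\langle\log\max_i f'(u_i)\Big\rangle, \tag{1}$$

where $f$ is the transfer function, $u_i$ is the local field of neuron $i$, and the brackets denote a time average. The last term helps only when all neurons saturate together. If at each step one neuron is near the steepest point of $f$, the right-hand side is essentially $\log(\kappa\|W\|)$, with $\kappa=\sup f'$.

Work on the echo state property replaces $\|W\|$ by diagonally rescaled norms, or by the spectral radius $\rho(|W|)$ of the matrix of absolute weights (Buehner and Young, 2006; Yildiz et al., 2012). These refinements hold along every orbit, and they still grow like $\log\kappa$. For independent Gaussian weights, mean-field theory predicts only $\frac12\log\kappa+O(1)$ (Molgedey et al., 1992; Cessac, 1995). That theory now covers plastic synapses (Clark and Abbott, 2024) and the full Lyapunov spectrum (Clark, 2026; Wang and Dai, 2026). It describes particular ensembles at infinite size, however, and gives no inequality for a finite deterministic network.

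We prove that the coefficient of the logarithm is smaller than one for all weight matrices. The results are of three kinds.

(i) *Upper bounds.* For almost every orbit, the coefficient is at most $1/2$ when the weights are measured by $\rho(|W|)$, and at most $2/3$ when they are measured by $\|W\|$. Neither bound involves the number of neurons.

(ii) *Optimality.* The first bound is an equality for a family of piecewise linear networks. For smooth sigmoids such as the hyperbolic tangent, we construct networks that approach both coefficients on open sets of initial states.

(iii) *Learning.* The bounds hold at all epochs, for any learning rate and with or without forgetting. They also limit the growth of the response to a change in pattern strength.

The method is to follow a closed curve of initial states. One step of the dynamics multiplies a derivative of order $s>1$ of this curve by roughly the Lipschitz constant of the network. Since firing rates are bounded, the first derivative can then grow only at $1/s$ times that exponential rate. We can take $s=2$ for the first bound and any $s<3/2$ for the second.

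Several ingredients are known. Controlling the growth of curves through higher derivatives goes back to Yomdin (1987). Curves and tent maps were used to study deep networks by Telgarsky (2016) and Raghu et al. (2017). The composition inequalities come from Bourdaud and Meyer (1991, 2006), Oswald (1992) and Savaré (1996); see also Musina and Nazarov (2019). They have recently been applied layer by layer to feedforward networks: the second-order inequality by Nakhleh and Nowak (2026), and the fractional one, for closed curves and spectral norms, in *Depth bounds for 1-Lipschitz neural networks* (arXiv:2612.49038). To our knowledge, the bounds on Lyapunov exponents and their optimality are new.

Section II sets out the model and the tools. Section III states the bounds, their optimality and their consequences for learning. Section IV treats sensitivity to the pattern, and Section V discusses what remains open. The main proofs are in the appendices.

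## II. General framework

### A. Model description

We use the model of Siri et al. (2008). Within a learning epoch, the firing rates $x(t)\in[0,1]^N$ obey

$$x(t+1)=F(x(t)),\qquad F_i(x)=f\Big(\sum_j W_{ij}x_j+\xi_i\Big), \tag{2}$$

where $\xi\in\mathbb R^N$ is the input pattern. The map $F$ is defined on all of $\mathbb R^N$.

A *sigmoid* is a nonconstant, nondecreasing Lipschitz function $f:\mathbb R\to[0,1]$ whose derivative is unimodal, meaning that each set $\{f'>y\}$ is an interval. Its Lipschitz constant is $\kappa$. Examples are $f(u)=(1+\tanh gu)/2$, with $\kappa=g/2$, and the ramp $f(u)=\min(\max(u,0),1)$, with $\kappa=1$.

During epoch $T$ the matrix in (2) is $W^{(T)}$. Between epochs it changes according to

$$W^{(T+1)}=\lambda W^{(T)}+\frac{\alpha}{N}\Gamma^{(T)},\qquad |\Gamma^{(T)}_{ij}|\le\Gamma_{\max}, \tag{3}$$

with $0\le\lambda\le1$ and $\alpha\ge0$. The Hebbian term may depend in any way on the history of the network. The product rule of Siri et al., with activity threshold $1/2$, has $\Gamma_{\max}=1/4$.

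We write $\|\cdot\|$ for the Euclidean norm and its operator norm, $\|\cdot\|_\infty$ for the largest absolute row sum, $\rho$ for the spectral radius, and $|W|$ for the matrix $(|W_{ij}|)$. The maximal Lyapunov exponent of (2) at $x$ is

$$L_1(x)=\limsup_{t\to\infty}\frac1t\log\|DF^t_x\|.$$

Every iterate $F^t$ is Lipschitz, so this is defined for almost every $x$. "Almost every" refers to Lebesgue measure, that is, to an initial state drawn at random for the given weights. We write $L_1^{(T)}$ when $W=W^{(T)}$.

### B. Analysis tools

Let $u(\theta)$ be a continuous $2\pi$-periodic real function, with Fourier coefficients $\hat u_k=\frac1{2\pi}\int_0^{2\pi} ue^{-ik\theta}d\theta$. Define

$$V(u)=\sup_{|\varphi|\le1}\int_0^{2\pi}u\,\varphi''\,d\theta,\qquad S_\sigma(u)=\Big(\sum_{k\in\mathbb Z}|k|^{2+2\sigma}|\hat u_k|^2\Big)^{1/2},$$

where $\varphi$ ranges over smooth periodic functions. Thus $V(u)$ is the total variation of $u'$, and $S_\sigma(u)$ measures the derivative of order $1+\sigma$. Both are seminorms that vanish on constants.

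**Lemma 1.** *For every sigmoid $f$ and $0\le\sigma<1/2$,*

$$V(f\circ u)\le\kappa V(u),\qquad S_\sigma(f\circ u)\le\frac{\kappa}{\cos^2\pi\sigma}\,S_\sigma(u).$$

This is a form of the known composition inequalities cited above. Appendix A gives a full proof, because we need the explicit constants.

## III. Dynamical viewpoint

### A. Bounds on the maximal Lyapunov exponent

Set

$$\Phi(G)=\inf_{0\le\sigma<1/2}\frac{\log G-2\log\cos\pi\sigma}{1+\sigma},\qquad \Lambda(W)=\min\Big\{\tfrac12\log\big(\kappa\rho(|W|)\big),\ \Phi(\kappa\|W\|)\Big\}.$$

The main result is proved in Appendix B.

**Theorem 1.** *For every sigmoid $f$ and every $N$, $W$ and $\xi$,*

$$L_1(x)\le\Lambda(W)\quad\text{for almost every }x\in[0,1]^N. \tag{4}$$

*One has $\Phi(G)<\log G$ for every $G>1$, and*

$$\Phi(G)\le\tfrac23\log G+\tfrac43\log\log G\qquad(G\ge e^2). \tag{5}$$

*Moreover, for all $t\ge1$ and $0\le\sigma<1/2$,*

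$$\int_{[0,1]^N}\Big(\frac{\partial F_i^t}{\partial x_j}\Big)^2dx\le4\kappa^t\,(|W|^t)_{ij}, \tag{6}$$

$$\int_{[0,1]^N}\|DF^t_x\|^2\,dx\le4\pi N^2\Big(\frac{\kappa\|W\|}{\cos^2\pi\sigma}\Big)^{2t/(1+\sigma)}. \tag{7}$$

The chain rule bounds $|\partial F_i^t/\partial x_j|$ by $\kappa^t(|W|^t)_{ij}$. Inequality (6) says that, on average, the same quantity bounds the *square* of the derivative. This is the source of the factor $1/2$.

The two terms of $\Lambda$ suit different networks. The first is better when absolute row sums are comparable to $\|W\|$, as in sparse networks. The second retains the cancellations between excitation and inhibition, which matter in large dense networks.

The exceptional set in (4) is unavoidable. Suppose that $f'(u^*)=\kappa$, and choose $\xi$ so that (2) has a fixed point with all local fields equal to $u^*$. The exponent at that point is $\log(\kappa\rho(W))$. For symmetric nonnegative $W$, one has $\rho(W)=\rho(|W|)=\|W\|$. Hence no bound valid for every orbit can have a coefficient smaller than one.

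### B. Optimality

**Theorem 2.**

*(a) For the ramp and every $N\ge2$, there is a network of $N$ neurons such that*

$$L_1(x)=\tfrac12\log\big(\kappa\rho(|W|)\big)=\log N$$

*on a set of positive measure. On this set the right-hand side of (1) equals $2\log N$.*

*(b) Let $f$ be a $C^1$ sigmoid with $\int|u|^mf'(u)\,du<\infty$ for all $m$, for instance $(1+\tanh gu)/2$. For every $0<\delta<1/2$ and $L>0$, there are $N$, $W$, $\xi$ and a nonempty open subset of $[0,1]^N$ on which*

$$L_1(x)\ge\max\Big\{L,\ \big(\tfrac12-\delta\big)\log\big(\kappa\rho(|W|)\big),\ \big(\tfrac23-\delta\big)\log(\kappa\|W\|)\Big\}.$$

Since $L$ is arbitrary, neither coefficient can be lowered, even at the price of an additive constant. The proof is in Appendix C.

In (a), the network folds an interval $N$ times, which takes weights of norm $N^2$. Part (b) uses a cheaper representation. Position on a circle is coded by a bump of activity moving among many channels. The channels are read through orthogonal sign patterns, so their contributions to $\|W\|$ add in quadrature. An $n$-fold expansion then takes a product of norms of about $n^{3/2}$.

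### C. Evolution during learning

Let $a_T=\alpha\Gamma_{\max}\sum_{m=0}^{T-2}\lambda^m$, with $a_1=0$.

**Corollary 1.** *For every realization of (3), every epoch $T$ and almost every $x$,*

$$L_1^{(T)}(x)\le\min\Big\{\tfrac12\log\big[\kappa(\lambda^{T-1}\|W^{(1)}\|_\infty+a_T)\big],\ \Phi\big(\kappa(\lambda^{T-1}\|W^{(1)}\|+a_T)\big)\Big\}.$$

*Proof.* By induction, the entries of $W^{(T)}-\lambda^{T-1}W^{(1)}$ have modulus at most $a_T/N$. Both norms of this matrix are therefore at most $a_T$. Apply Theorem 1, using $\rho(|W|)\le\|W\|_\infty$ and the monotonicity of $\Phi$. ∎

Consider independent centered Gaussian initial weights of variance $1/N$. Then $\|W^{(1)}\|\le3$ with probability tending to one as $N\to\infty$. On this event, for $f=(1+\tanh gu)/2$ and fixed $\alpha$, $\Gamma_{\max}$ and $\lambda<1$,

$$L_1^{(T)}\le\tfrac23\log g+O(\log\log g)\qquad(g\to\infty),$$

uniformly in $N$, in $T$ and in the pattern.

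The first term of the corollary describes late epochs. If $\lambda<1$, it tends to $\frac12\log[\kappa\alpha\Gamma_{\max}/(1-\lambda)]$. This is half of what (1) gives with the same estimate of the weights and no information on saturation. If $\lambda=1$, the weights may grow linearly in $T$, but $L_1^{(T)}\le\frac12\log T+O(1)$.

## IV. Functional viewpoint

Fix the weights and the initial state, and present the pattern with strength $a\in[0,1]$. Let $x(t;a)$ be the orbit of (2) with input $a\xi$. Decreasing $a$ from $1$ to $0$ removes the pattern continuously.

**Corollary 2.** *For every initial state and almost every $a\in[0,1]$,*

$$\limsup_{t\to\infty}\frac1t\log\|\partial_a x(t;a)\|\le\max\{\Lambda(W),0\}.$$

The proof is at the end of Appendix B. The coefficients $1/2$ and $2/3$ thus also limit how fast a chaotic network separates nearby strengths of a stimulus. Here no initial state is excluded.

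## V. Discussion

Theorems 1 and 2 determine, to leading order, the largest exponent that a sigmoid network with weights of a given size can show on a set of positive measure. The improvement over (1) comes from the boundedness of the firing rates. A curve that keeps stretching in a bounded cube must bend, and bending uses up part of the available gain.

The results concern the strength of chaos. They do not move the contraction thresholds $\kappa\|W\|=1$ and $\kappa\rho(|W|)=1$. When the network is contracting, or all neurons are saturated, (1) can be the smaller bound, and the two should be used together. Like (1), Theorem 1 concerns the dynamics with the weights of one epoch held fixed.

Two questions remain open. We do not know whether the $\log\log G$ term in (5) is necessary. Also, the matrices of Theorem 2 are specially constructed, and we do not claim that learning produces them. For Gaussian weights, mean-field theory suggests that the coefficient $1/2$ holds uniformly in $N$. Theorem 1 gives $1/2$ at fixed $N$, and $2/3$ uniformly in $N$.

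## Appendix A: Proof of Lemma 1

### 1. Reduction to the positive part

Write $u_\pm=\max(\pm u,0)$. It suffices to prove

$$V(u_+)\le V(u),\qquad S_\sigma(u_+)\le\frac{S_\sigma(u)}{\cos\pi\sigma}. \tag{A1}$$

Indeed, for $0<y<\kappa$ the interval $\{f'>y\}$ has finite endpoints $a_y\le b_y$. Put

$$c_y(u)=\min(\max(u,a_y),b_y)=b_y-\big(b_y-a_y-(u-a_y)_+\big)_+ .$$

Integrating the identity $f'=\int_0^\kappa\mathbf 1_{\{f'>y\}}\,dy$ gives

$$f(u)-f(0)=\int_0^\kappa\big(c_y(u)-c_y(0)\big)\,dy .$$

Apply (A1) twice to each $c_y(u)$. Minkowski's inequality then gives the lemma.

Both seminorms are lower semicontinuous under uniform convergence, and taking Fejér means does not increase them. So we may assume in (A1) that $u$ is a trigonometric polynomial. We may also assume that it takes both signs, since otherwise (A1) is trivial.

### 2. The seminorm $V$

The set $\{u<0\}$ consists of finitely many arcs $(a,b)$, with $u'(a)\le0\le u'(b)$. Passing from $u''$ to $(u_+)''$ deletes $u''$ on each such arc and adds point masses at its ends. Their total mass is

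$$|u'(a)|+|u'(b)|=u'(b)-u'(a)\le\int_a^b|u''|.$$

Hence $V(u_+)\le V(u)$.

### 3. An inequality on an interval

The case $\sigma=0$ of (A1) is immediate, so let $0<\sigma<1/2$. We use the formula

$$\int_0^\infty\frac{r^{p-1}}{k^2+r^2}\,dr=\frac{\pi k^{p-2}}{2\sin(\pi p/2)}\qquad(k>0,\ 0<p<2). \tag{A2}$$

Let $I$ be an interval or the circle $\mathbb T$. For $v\in L^2(I)$, define

$$Q_I(v)=\int_0^\infty r^{2\sigma-1}\min_{w\in H^1(I)}\int_I\big[(v-w)^2+r^{-2}w'^2\big]\,d\theta\;dr .$$

For an interval, define $Q_I^0$ in the same way, with $w$ required to vanish at both ends. We claim that

$$\int_Iv=0\quad\Longrightarrow\quad Q_I^0(v)\le K\,Q_I(v),\qquad K=\frac{1+\sin\pi\sigma}{1-\sin\pi\sigma}. \tag{A3}$$

Both sides scale alike under dilation. So take $I=(0,\pi)$ and $v=\sum_{k\ge1}v_k\cos k\theta$. The unconstrained minimizer is

$$w=\sum_{k\ge1}\frac{r^2v_k}{k^2+r^2}\cos k\theta ,$$

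and the minimum is $\frac\pi2\sum v_k^2k^2/(k^2+r^2)$. By (A2),

$$Q_I(v)=\frac{\pi^2}{4\sin\pi\sigma}\sum_k k^{2\sigma}v_k^2. \tag{A4}$$

Let $A$ and $B$ be the sums of the coefficients of $w$ over even and odd $k$, respectively. The function

$$\eta(\theta)=A\,\frac{\cosh r(\theta-\pi/2)}{\cosh(\pi r/2)}+B\,\frac{\sinh r(\pi/2-\theta)}{\sinh(\pi r/2)}$$

agrees with $w$ at both ends, so $w-\eta$ is admissible for $Q_I^0$. Put $T_r=\tanh(\pi r/2)$. Since $w$ is the unconstrained minimizer and $\eta''=r^2\eta$, replacing $w$ by $w-\eta$ increases the inner integral by

$$\int_I(\eta^2+r^{-2}\eta'^2)=\frac2r\big(T_rA^2+T_r^{-1}B^2\big). \tag{A5}$$

Put $q=\frac12+\sigma$. We check that

$$T_r\sum_{k\ \mathrm{even}}\frac{k^{-q}}{k^2+r^2}\qquad\text{and}\qquad T_r^{-1}\sum_{k\ \mathrm{odd}}\frac{k^{-q}}{k^2+r^2},$$

with $k\ge1$, are both at most

$$\frac12\int_0^\infty\frac{y^{-q}}{y^2+r^2}\,dy=\frac{\pi r^{-1-q}}{4\cos(\pi q/2)}. \tag{A6}$$

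For the even sum, use $T_r\le1$ and the monotonicity of the integrand.

For the odd sum, (A2) expresses $y^{-q}$ as a positive superposition of the functions $(y^2+s^2)^{-1}$, $s>0$. It is therefore enough to make the comparison for these functions. Partial fractions and the identity $\sum_{k\ \mathrm{odd}}(k^2+r^2)^{-1}=\pi T_r/(4r)$ give, for $s\ne r$,

$$\frac1{T_r}\sum_{k\ \mathrm{odd}}\frac1{(k^2+r^2)(k^2+s^2)}-\frac12\int_0^\infty\frac{dy}{(y^2+r^2)(y^2+s^2)}=\frac{\pi\,(1-T_s/T_r)}{4s\,(s^2-r^2)}\le0 .$$

By Cauchy–Schwarz and (A6), the quantity (A5) is at most

$$\frac{\pi r^{2-q}}{2\cos(\pi q/2)}\sum_k\frac{k^qv_k^2}{k^2+r^2}.$$

Multiply by $r^{2\sigma-1}$ and integrate using (A2). Since $2\cos^2(\pi q/2)=1-\sin\pi\sigma$, comparison with (A4) gives

$$Q_I^0(v)\le Q_I(v)+\frac{\pi^2}{4\cos^2(\pi q/2)}\sum_kk^{2\sigma}v_k^2=K\,Q_I(v).$$

This proves (A3).

### 4. The seminorm $S_\sigma$

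The zeros of $u$ cut the circle into finitely many arcs $I$. Restricting competitors to the arcs, or gluing competitors that vanish at their ends, gives

$$\sum_IQ_I(v)\le Q_{\mathbb T}(v)\le\sum_IQ_I^0(v).$$

The two outer sums are unchanged if the sign of $v$ is reversed on some arcs. The computation leading to (A4) also shows that $Q_{\mathbb T}(U')$ is a fixed positive multiple of $S_\sigma(U)^2$, for any periodic $U\in H^1$.

For real $a$ and $b$, the derivative of $au_++bu_-$ has mean zero on every arc. So (A3) yields

$$S_\sigma(au_+-bu_-)^2\le K\,S_\sigma(au_++bu_-)^2 .$$

These quantities are finite, because the Fourier coefficients of $u_\pm$ are $O(k^{-2})$.

Let $c$ be the cosine of the angle between $u_+$ and $u_-$ in the scalar product associated with $S_\sigma$. Taking $a=1/S_\sigma(u_+)$ and $b=\pm1/S_\sigma(u_-)$ gives $1+|c|\le K(1-|c|)$, that is, $|c|\le\sin\pi\sigma$. Therefore

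$$S_\sigma(u)^2=S_\sigma(u_+-u_-)^2\ge(1-c^2)\,S_\sigma(u_+)^2\ge\cos^2(\pi\sigma)\,S_\sigma(u_+)^2 .$$

This proves (A1) and the lemma. ∎

## Appendix B: Proof of Theorem 1

### 1. Mean-square estimates

Fix an index $j$ and a point $z\in[0,1]^N$ with $z_j=0$. Consider the closed curves

$$X(t;\theta)=F^t(z+2\sin\theta\;e_j).$$

Primes denote derivatives in $\theta$. On $[0,\pi/6]$, the function $2\sin\theta$ increases from $0$ to $1$ with derivative at least $1$. Hence

$$\int_0^1\Big(\frac{\partial F_i^t}{\partial x_j}(z+se_j)\Big)^2ds\le\int_0^{2\pi}X_i'(t;\theta)^2\,d\theta. \tag{B1}$$

By Lemma 1,

$$V(X_i(t+1))\le\kappa\sum_l|W_{il}|\,V(X_l(t)),\qquad V(X_i(0))=8\delta_{ij}.$$

Thus $V(X_i(t))\le8\kappa^t(|W|^t)_{ij}$. For $t\ge1$ we have $|X_i-\frac12|\le\frac12$, so integration by parts gives

$$\int_0^{2\pi}X_i'^2\,d\theta=-\int_{\mathbb T}\big(X_i-\tfrac12\big)\,dX_i'\le\tfrac12V(X_i). \tag{B2}$$

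Insert this in (B1) and integrate over $z$ to obtain (6).

For a vector-valued curve, put

$$S_\sigma(X)^2=\sum_iS_\sigma(X_i)^2=\sum_k|k|^{2+2\sigma}\|\hat X_k\|^2 .$$

The matrix $W$ acts on each Fourier coefficient separately, so $S_\sigma(WX+\xi)\le\|W\|S_\sigma(X)$. With $M=\kappa\|W\|/\cos^2\pi\sigma$, Lemma 1 gives $S_\sigma(X(t))^2\le2M^{2t}$.

For $t\ge1$, boundedness gives $\sum_{k\ne0}\|\hat X_k\|^2\le N/4$. By Hölder's inequality,

$$\int_0^{2\pi}\|X'\|^2d\theta=2\pi\sum_kk^2\|\hat X_k\|^2\le2\pi\,(N/4)^{\sigma/(1+\sigma)}\,S_\sigma(X)^{2/(1+\sigma)}. \tag{B3}$$

This is at most $4\pi NM^{2t/(1+\sigma)}$. Apply (B1), integrate over $z$ and sum over $j$. Since the Frobenius norm dominates the operator norm, (7) follows.

### 2. Almost every orbit

Let $b>\Lambda(W)$. By (6) and Gelfand's formula, or by (7) with a suitable $\sigma$, there is a constant $C$ such that $\int\|DF_x^t\|^2dx\le Ce^{2bt}$ for all $t$.

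For $\delta>0$, the set where $\|DF^t_x\|>e^{(b+\delta)t}$ therefore has measure at most $Ce^{-2\delta t}$. The Borel–Cantelli lemma gives $L_1\le b+\delta$ almost everywhere. Letting $b\downarrow\Lambda(W)$ and $\delta\downarrow0$ along sequences proves (4).

### 3. The function $\Phi$

At $\sigma=0$, the expression defining $\Phi$ equals $\log G$ and has derivative $-\log G$. So $\Phi(G)<\log G$ for $G>1$.

If $\ell=\log G\ge2$, take $\sigma=\frac12-\frac1\ell$. Then $\cos\pi\sigma=\sin(\pi/\ell)\ge2/\ell$ and $(1+\sigma)^{-1}\le\frac23+\frac2{3\ell}$. Using $\log(\ell/2)\le\ell/(2e)$, we get

$$\Phi(G)\le\Big(\frac23+\frac2{3\ell}\Big)\Big(\ell+2\log\frac\ell2\Big)\le\frac23\ell+\frac43\log\ell+\frac23\Big(1+\frac1e-2\log2\Big).$$

The last term is negative, which proves (5). ∎

### 4. Proof of Corollary 2

Now let $X(t;\theta)=x(t;2\sin\theta)$. This curve is constant at $t=0$, and Lemma 1 gives

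$$V(X_i(t+1))\le\kappa\sum_l|W_{il}|V(X_l(t))+8\kappa|\xi_i|,$$

$$S_\sigma(X(t+1))\le M\,S_\sigma(X(t))+\frac{\sqrt2\,\kappa\|\xi\|}{\cos^2\pi\sigma}.$$

The exponential growth rates of these seminorms are at most $\max\{\log(\kappa\rho(|W|)),0\}$ and $\max\{\log M,0\}$. By (B2), (B3) and the change of variable in (B1), the integral $\int_0^1\|\partial_ax(t;a)\|^2da$ grows at rate at most $2\max\{\Lambda(W),0\}$. The Borel–Cantelli argument completes the proof. ∎

## Appendix C: Proof of Theorem 2

### 1. The ramp

Take $W_{ij}=(-1)^{j-1}N$ and $\xi_i=1-i$. Then $\|W\|=\rho(|W|)=N^2$. The state $x(t+1)$ depends only on $z(t)=\sum_j(-1)^{j-1}x_j(t)$, and

$$z(t+1)=\sum_{i=1}^N(-1)^{i-1}f\big(Nz(t)-i+1\big).$$

On $[0,1]$ this is the zigzag map with $N$ full branches of slope $\pm N$. If $z(0)\in(0,1)$ is irrational, the orbit never meets a corner, and $L_1=\log N$. Such initial states have positive measure. At each step exactly one neuron has slope $1$, so (1) gives $2\log N$. This proves (a).

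For (b), we construct a smooth map with an attracting circle that it expands $n$-fold. We then approximate this map by two steps of a network. The integer $n$ is large, and implied constants never depend on it.

### 2. A closed curve

Fix a smooth even function $\beta$ supported in $[-\frac32,\frac32]$ and strictly decreasing on $[0,\frac32]$, with $\beta\le\frac32$ and

$$\beta(s)=\tfrac32-|s|\qquad\text{for }\tfrac14\le|s|\le\tfrac54 .$$

Let $d=3n$. For $k\in\mathbb Z/d\mathbb Z$ and $c\in\{0,1,2\}$, define

$$\gamma_k(s)=\sum_{l\in\mathbb Z}\beta(s-k-ld),\qquad z_c(s)=\sum_{l\in\mathbb Z}\beta(s-c-3l).$$

The closed curve $\gamma=(\gamma_k)$ in $\mathbb R^d$ satisfies $1\le\|\gamma'\|=O(1)$ and $\|\gamma''\|=O(1)$. Among the $n$ coordinates with $k\equiv c\pmod3$, at most one is nonzero, and their sum is $z_c(s)$.

The value $z_c(s)$ determines the distance from $s$ to $c$ in $\mathbb R/3\mathbb Z$. Hence $z=(z_0,z_1,z_2)$ is injective on this circle. Every point of the circle lies at a distance in $[\frac12,1]$ from some $c$. Near that point, $s\equiv c\pm(\frac32-z_c(s))\pmod3$, with a fixed sign.

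By injectivity and compactness, we can choose the following objects for $j=1,\dots,m$, independently of $n$: open arcs $I_j\subset\mathbb R/3\mathbb Z$, classes $c_j$, affine functions $\ell_j$ of slope $\pm1$, and even cutoffs $\phi_{j,c}\in C_c^\infty(-3,3)$. They have three properties.

- **(P1)** On $I_j$, we have $\frac14<z_{c_j}(s)<\frac54$ and $s\equiv\ell_j(z_{c_j}(s))\pmod3$.
- **(P2)** If $s\notin I_j$, then for some $c$ the cutoff $\phi_{j,c}$ vanishes near $z_c(s)$.
- **(P3)** For each $s$ there is a $j$ such that $\phi_{j,c}=1$ near $z_c(s)$ for all three $c$.

To see this, choose an arc satisfying (P1) around each point $s_0$. Take cutoffs equal to one near $\pm z_c(s_0)$, with supports small enough for (P2). A finite subcover then gives (P3).

### 3. An expanding map

Fix $\psi\in C_c^\infty(0,2)$ equal to one on $[\frac14,\frac54]$, and define the smooth even functions

$$h_{j,k}(w)=\psi(|w|)\,\gamma_k\big(n\ell_j(|w|)\big).$$

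For $y\in\mathbb R^d$, let $y^c\in\mathbb R^n$ collect the coordinates of class $c$. With $\varepsilon$ uniform on $\{-1,1\}^n$, put

$$Y_{j,k}(y)=\mathbb E\,h_{j,k}(\varepsilon\cdot y^{c_j}),\qquad Z_{j,c}(y)=\mathbb E\,\phi_{j,c}(\varepsilon\cdot y^c).$$

Set $Z_j=\prod_cZ_{j,c}$ and $\chi_j=Z_j\prod_{i<j}(1-Z_i)$, and define

$$\Psi_k(y)=\sum_{j=1}^m\chi_j(y)\,Y_{j,k}(y).$$

We claim that

$$\Psi(\gamma(s))=\gamma(ns),\qquad \operatorname{range}D\Psi_{\gamma(s)}\subset\mathbb R\,\gamma'(ns). \tag{C1}$$

At $y=\gamma(s)$ we have $\varepsilon\cdot y^c=\pm z_c(s)$. By (P3), $\sum_j\chi_j=1-\prod_j(1-Z_j)$ equals one near $\gamma(s)$. By (P2), $\chi_j$ vanishes near $\gamma(s)$ unless $s\in I_j$.

Suppose that $s\in I_j$, and let $k_0$ be the index of the nonzero coordinate of class $c_j$. By (P1), $Y_{j,k}(\gamma(s))=\gamma_k(ns)$. Since $h_{j,k}'$ is odd and the signs are independent,

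$$DY_{j,k}(\gamma(s))\,v=h_{j,k}'(z_{c_j}(s))\,v_{k_0}=n\ell_j'\,v_{k_0}\,\gamma_k'(ns).$$

The terms containing $D\chi_j$ cancel, because they all multiply $\gamma(ns)$ and $\sum_jD\chi_j=0$. This proves (C1). Differentiating the first identity also gives $D\Psi_{\gamma(s)}\gamma'(s)=n\gamma'(ns)$.

### 4. Stability of the expansion

There is a constant $p\ge1$ such that the first and second derivatives of $\Psi$ have norm at most $n^p$ for large $n$. Put $\eta=n^{-6p}$, and let $U$ be the open $\eta$-neighborhood of the curve. Suppose that a $C^1$ map $\widetilde\Psi$ satisfies

$$\|\widetilde\Psi-\Psi\|_{C^1(U)}\le\eta^2. \tag{C2}$$

Let $y=\gamma(s)+e$ with $\|e\|<\eta$. By (C1), $D\Psi_{\gamma(s)}e=\zeta\gamma'(ns)$ with $|\zeta|\le n^p\eta$. Setting $s_1=ns+\zeta$, Taylor's formula gives

$$\widetilde\Psi(y)=\gamma(s_1)+O(n^{2p}\eta^2).$$

The error is smaller than $\eta$ for large $n$, so $\widetilde\Psi(U)\subset U$.

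Now let $v=\gamma'(s)+w$ with $\|w\|\le\sqrt\eta$. By (C1) again,

$$D\widetilde\Psi_y\,v=(n+\zeta_1)\gamma'(ns)+O(n^p\eta)=(n+\zeta_1)\big(\gamma'(s_1)+w_1\big),$$

where $|\zeta_1|\le n^p\sqrt\eta\le1$ and $\|w_1\|=O(n^p\eta)\le\sqrt\eta$. The argument can be iterated, and it gives

$$\|D\widetilde\Psi^t_y\|\ge\mathrm{const}\cdot(n-1)^t\qquad(y\in U,\ t\ge1), \tag{C3}$$

with a positive constant.

### 5. Superpositions of sigmoids

Fix an integer $J$. For $h\in C_c^\infty(\mathbb R)$ and $R\ge1$, there is a smooth coefficient function $\omega$, supported in $\operatorname{supp}h$, such that

$$\sup|\omega|=O(1),\qquad\Big\|h-\int\omega(b)\,f\big(R(\cdot-b)\big)\,db\Big\|_{C^1}=O(R^{-J}). \tag{C4}$$

The constants depend only on $f$, $J$ and $\|h\|_{C^{2J+1}}$.

To prove this, let $\mu_l=\int(-u)^lf'(u)\,du/l!$. Since $\mu_0>0$, there are numbers $\nu_l$ with

$$\Big(\sum_{l<J}\nu_lX^l\Big)\Big(\sum_{l<J}\mu_lX^l\Big)\equiv1\pmod{X^J}.$$

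Set $h_R=\sum_{l<J}\nu_lR^{-l}h^{(l)}$ and $\omega=h_R'$. Integration by parts gives

$$\int\omega(b)f(R(w-b))\,db=\int h_R(w-u/R)\,f'(u)\,du .$$

Taylor's formula of order $J$, applied to $h_R$ and to $h_R'$, proves (C4).

### 6. The network

Fix a small $\epsilon>0$ and put $R=n^\epsilon$. We use two layers of the form $y\mapsto C_if(B_iy+b_i)$, with $f$ applied coordinatewise. Constants may now depend on $f$ and $J$.

*First layer.* For each $k$, this layer outputs a block of $4m$ numbers, approximating the $Y_{j,k}$ and a copy of all the $Z_{j,c}$. Its neurons are indexed by triples $(c,\varepsilon,b)$, where $b$ runs over a uniform grid of $M_1$ points in $[-3,3]$. Their local fields are

$$nR\,(\varepsilon\cdot y^c-b).$$

For the cutoffs $\phi_{j,c}$, apply (C4) with $nR$ in place of $R$. The coefficient functions are $O(1)$.

The rescaled functions $w\mapsto h_{j,k}(w/n)$ have derivatives of each order bounded uniformly in $n$ and $k$. Apply (C4) to them and scale back. The resulting coefficient functions are $O(n)$ and are supported in sets of measure $O(1/n)$. Each $b$ belongs to only $O(1)$ of these supports.

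Replace the integrals by Riemann sums and average over $\varepsilon$. With $P_1=2^nM_1$, the nonzero entries of $C_1$ have the form $6\omega(b)/P_1$. For large $M_1$, its absolute row sums are $O(1)$. Its absolute column sums are $O(n/P_1)$, since each neuron contributes $O(1)$ coefficients of size $O(n)$ and $O(n)$ coefficients of size $O(1)$. The squared operator norm is at most the product of these two bounds.

Orthogonality of the signs gives $B_1^{\mathsf T}B_1=n^2R^2P_1\,\mathrm{Id}$. Thus

$$\|B_1\|=nR\sqrt{P_1},\quad\|C_1\|=O\big(\sqrt{n/P_1}\big),\quad\|B_1\|_\infty=n^2R,\quad\|C_1\|_\infty=O(1). \tag{C5}$$

*Second layer.* The coordinate $\Psi_k$ is a polynomial in the $k$-th block. This polynomial does not depend on $n$ or $k$, and the blocks lie in a fixed bounded set.

By polarization, the polynomial is a finite sum of polynomials of one variable, evaluated at linear forms. Cut these off outside a neighborhood of the relevant range. Apply (C4) and take Riemann sums with $P_2$ points, using a separate group of neurons for each $k$. Then $B_2$ and $C_2$ are block diagonal, and

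$$\|B_2\|=O\big(R\sqrt{P_2}\big),\quad\|C_2\|=O\big(1/\sqrt{P_2}\big),\quad\|B_2\|_\infty=O(R),\quad\|C_2\|_\infty=O(1). \tag{C6}$$

Each block of $C_2$ is a nonzero row, so $C_2$ maps onto $\mathbb R^d$. We choose $P_2=\lceil\sqrt n\,\rceil P_1$.

*Accuracy.* Let $\widetilde\Psi$ be the composition of the two layers. By (C4) and the chain rule, its $C^1$ distance from $\Psi$ on $U$ is $O(n^{p'}R^{-J})$ plus the errors of the Riemann sums, where $p'$ does not depend on $J$. Choose $J$ with $\epsilon J>p'+12p$, then take $n$ large, then take $M_1$ large. This gives (C2).

*Closing the loop.* Consider the network with state $x=(x^1,x^2)$ and

$$W=\begin{pmatrix}0&B_1C_2\\ B_2C_1&0\end{pmatrix},\qquad\xi=\begin{pmatrix}b_1\\ b_2\end{pmatrix}.$$

The variable $y(t)=C_2x^2(t)$ obeys $y(t+2)=\widetilde\Psi(y(t))$.

The set $\{x\in[0,1]^N:C_2x^2\in U\}$ is relatively open. It is nonempty, because $\widetilde\Psi(\gamma(0))$ lies in $U$ and is the image under $C_2$ of a vector of firing rates. On this set, (C3) and the surjectivity of $C_2$ give

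$$L_1(x)\ge\tfrac12\log(n-1).$$

On the other hand, (C5) and (C6) give

$$\|W\|\le\max\big\{\|B_1\|\|C_2\|,\ \|B_2\|\|C_1\|\big\}=O(n^{3/4+\epsilon}),$$

$$\rho(|W|)\le\big(\|B_1\|_\infty\|C_1\|_\infty\|B_2\|_\infty\|C_2\|_\infty\big)^{1/2}=O(n^{1+\epsilon}).$$

Taking $\epsilon$ small in terms of $\delta$, and $n$ large, proves (b). ∎
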